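\documentclass[11pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\crk}{\operatorname{crk}}

\begin{document}
\title[A Sharp Degree Condition for Spanning Euler Tours]{A Sharp Degree Condition for Spanning Euler Tours in Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cG$ be an $n$-vertex hypergraph whose edges have sizes between $3$ and $k$. Bahmanian and Shan proved that $\cG$ has a spanning Euler tour if every two vertices lie in at least $k$ edges and $n$ is large in terms of $k$ and the edge multiplicities. We prove that, once $n$ exceeds an absolute constant, it is enough that every two vertices lie in more than $(k-1)^2/(n-1)$ edges. Neither $k$ nor the multiplicities are restricted. The bound is exact whenever there is a symmetric design with $n$ points and block size $k$. For $k$-uniform hypergraphs of minimum degree at least $k$, the bound can be lowered to $k^2/n^{1.005}$.

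As an application, apart from finitely many possible values of the order, every incomplete block design and every nontrivial linear space with blocks of size at least three has a spanning universal cycle of rank two.
\end{abstract}

\subjclass[2020]{05C65, 05C45, 05B05, 05C50}
\keywords{spanning Euler tour; minimum degree; Fisher's inequality; universal cycle; linear space}
\maketitle

\section{Introduction}
A closed walk that visits all $n$ vertices of a hypergraph and repeats no edge needs at least $n$ edges. If there are exactly $n$ edges, such a walk is a Hamiltonian cycle of the incidence graph. Fisher's inequality says that every incomplete block design has at least as many blocks as points, and symmetric designs attain equality. So any degree condition for spanning Euler tours that applies to all designs must work with no edge to spare. The aim of this paper is to prove such a condition. We first fix the terminology.

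A \emph{hypergraph} $\cG=(V,E)$ consists of a finite set $V$ and a finite multiset $E$ of subsets of $V$. The largest and smallest sizes of an edge are the \emph{rank} $\rk(\cG)$ and the \emph{corank} $\crk(\cG)$. We write $\deg(T)$ for the number of edges containing $T\subseteq V$, and $\delta_t(\cG)$ for the minimum of $\deg(T)$ over all $t$-sets $T$. An \emph{Euler tour} is a cyclic sequence $v_1,e_1,\dots,v_m,e_m$ that lists every edge once and in which $v_i,v_{i+1}$ are distinct vertices of $e_i$ for every $i$. It is \emph{spanning} if every vertex is among the $v_i$.

Deciding whether a hypergraph has an Euler tour is NP-complete \cite{LN}, although the relaxation that allows several closed walks is polynomial \cite{BSa}. \v Sajna and Wagner considered $k$-uniform hypergraphs with $k\ge3$ and at least two edges. They found an Euler tour when $\delta_{k-1}\ge1$ \cite{SW1}, and solved the relaxed problem when $\delta_2\ge1$ \cite{SW2}. For spanning tours, the closest earlier result is the following.

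\begin{theorem}[Bahmanian and Shan \cite{BSh}]\label{old}
Let $\cG$ have corank $c\ge3$, rank $k$, maximum edge multiplicity $\mu$, and $n\ge g(c,k,\mu)$ vertices. Then $\cG$ has a spanning Euler tour if $\delta_2(\cG)\ge k$, or if $\delta_3(\cG)\ge1$ and $n\ge k^2-3k+5$, or if $\delta_r(\cG)\ge1$ for some $4\le r\le k$.
\end{theorem}

Here $g$ is an explicit function with $g\ge\binom k2+1$. For $k>2c$ it is linear in $\mu$ and exponential in $k-c$. In \cite{BSh}, each of the last two conditions is shown to imply the first. Our main result is as follows.

\begin{theorem}\label{main}
There is an absolute constant $n_0$ with the following property. A hypergraph $\cG$ on $n\ge n_0$ vertices with $\crk(\cG)\ge3$ and $\rk(\cG)=k$ has a spanning Euler tour whenever one of these conditions is satisfied.
\begin{enumerate}[\upshape(i)]
\item $\delta_2(\cG)>\dfrac{(k-1)^2}{n-1}$;
\item $\displaystyle\sum_{e\supseteq\{x,y\}}\frac1{|e|(|e|-1)}\ge\frac1{n-1}$ for all distinct vertices $x,y$;
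\item $\cG$ is $k$-uniform, $\delta_1(\cG)\ge k$, and $\delta_2(\cG)\ge k^2/n^{1.005}$.
\end{enumerate}
\end{theorem}

Condition (i) is sharp. Suppose that there is a symmetric $2$-$(n,k,\lambda)$ design, so that $\lambda(n-1)=k(k-1)$. Then (i) says exactly that $\delta_2\ge\lambda$. Deleting one block leaves a hypergraph with $\delta_2=\lambda-1$ and only $n-1$ edges, which has no spanning Euler tour. Also, $n-1$ copies of the edge $V$ show that equality cannot be allowed in (i).

For $\delta_2\ge1$, condition (i) asks that $n\ge k^2-2k+3$. Doubling a point in a projective plane of order $k-2$ gives a hypergraph of rank $k$ with $\delta_2=1$, with $k^2-3k+4$ vertices, and with fewer edges than vertices. So this bound on $n$ is within $k-2$ of the truth whenever that plane exists.

At the cost of a factor of about two, the assumption $n\ge n_0$ can be removed by a much shorter argument.

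\begin{proposition}\label{alln}
Every $n$-vertex hypergraph $\cG$ with $\crk(\cG)\ge3$, $\rk(\cG)=k$ and $\delta_2(\cG)\ge 2k(k-1)/n$ has a spanning Euler tour.
\end{proposition}

Since $\binom k2+1\ge2(k-1)$ for $k\ge3$, this proposition contains Theorem~\ref{old}. Next, double counting gives $\delta_2\binom{k-2}{t-2}\ge\delta_t\binom{n-2}{t-2}$, and so Theorem~\ref{main}(i) has the following consequence.

\begin{corollary}
Let $\cG$ have $n\ge n_0$ vertices, corank at least three and rank $k$, and let $2\le t\le k$. If $\delta_t(\cG)\binom{n-1}{t-1}>(k-1)\binom{k-1}{t-1}$, then $\cG$ has a spanning Euler tour. In particular, this holds if $\delta_t(\cG)\ge1$ and $n-1>(k-1)^{t/(t-1)}$.
\end{corollary}

In design theory, Euler tours are called \emph{universal cycles of rank two}. A \emph{pairwise balanced design} of index $\lambda\ge1$ is a hypergraph in which every two vertices lie in exactly $\lambda$ edges. It is a \emph{linear space} if $\lambda=1$. Dewar and Stevens \cite[Conjecture 5.6]{DS} conjectured that, under a largeness condition, pairwise balanced designs of corank at least three have such cycles. Theorem~\ref{old} applies when $\lambda$ is at least the largest block size. We obtain the following.

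\begin{theorem}\label{designs}
There is an absolute constant $n_0$ such that each of the following has a spanning Euler tour if it has $n\ge n_0$ points.
\begin{enumerate}[\upshape(i)]
\item A pairwise balanced design of index $\lambda$ with block sizes between $3$ and $k$, where $\lambda(n-1)>(k-1)^2$.
\item A $t$-$(n,k,\lambda)$ design with $2\le t\le k$ and $3\le k<n$.
\item A linear space with at least two blocks, all of size at least three.
\end{enumerate}
\end{theorem}

For symmetric designs, (ii) says that the incidence graph is Hamiltonian. This special case was proved for all projective planes by Lazebnik, Mellinger and Vega \cite{LMV}. For large symmetric designs it can also be deduced from the work of Brada\v c and Janzer \cite{BJ} on regular bipartite expanders.

Our $n_0$ is very large, and we do not know whether Theorem~\ref{main}(i) holds for every $n$. We also leave open whether $\delta_2\ge1$ suffices in Theorem~\ref{main}(iii), and whether Theorem~\ref{designs}(iii) extends to every index.

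Section~\ref{prelim} collects the tools and proves Proposition~\ref{alln} by adapting Jaeger's two-tree argument \cite{Jae}. Section~\ref{ham} finds Hamiltonian cycles in weighted digraphs with a spectral gap. It follows a strategy developed for undirected expanders. Sorting networks were used for spanning structures in \cite{HMMP}, the simpler Hamilton routers are due to Bowtell, Montgomery, M\"uyesser and Pokrovskiy (see \cite{Muy}), and random walks are a main tool in \cite{BJ}. Section~\ref{tours} reduces Theorems~\ref{main} and~\ref{designs} to this digraph problem, beginning with a reduction modelled on Catlin's \cite{Cat}.

\section{Preliminaries}\label{prelim}
For a function $f$ of two variables, and in particular for a matrix, $f(S,T)$ is the sum of its values over $S\times T$. We omit the braces around singletons. The submatrix of $A$ with rows $S$ and columns $T$ is $A[S,T]$. For $U\subseteq V$, the family of edges contained in $U$ is $E[U]$.

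Except in Subsection~\ref{trim}, we assume that $n$ is sufficiently large, and we put
\[
\gamma=n^{-1/200},\qquad \rho=n^{-2/5}.
\]
All implicit constants are absolute. An event holds \emph{with very high probability} (w.v.h.p.) if it fails with probability at most $\exp(-n^{c})$ for an absolute constant $c>0$. This property is preserved by intersecting polynomially many such events, and by conditioning on an event of probability at least $1/(2n+1)$.

\subsection{Trimmings and Spanning Trees}\label{trim}
To \emph{trim} an edge is to replace it by a pair of distinct vertices that it contains. Trimming every edge of a family gives a multigraph on $V$, called a \emph{trimming} of the family. By Euler's theorem, $\cG$ has a spanning Euler tour if and only if $E$ has a connected trimming with all degrees even.

An edge \emph{crosses} a partition of $V$ if it meets at least two parts. A hypergraph is \emph{$2$-partition-connected} if, for every $p$, each partition into $p$ parts is crossed by at least $2(p-1)$ edges.

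\begin{theorem}[Frank, Kir\'aly and Kriesell \cite{FKK}]\label{fkk}
A $2$-partition-connected hypergraph has two disjoint families of edges, each of which can be trimmed to a spanning tree.
\end{theorem}

\begin{lemma}\label{rooted}
Let $(V,F)$ have corank at least three, let $\varnothing\ne Y\subseteq V$, and put $X=V\setminus Y$. Suppose that, for every $p$, each partition of $V$ into $p+1$ parts, one of which contains $Y$, is crossed by at least $2p$ edges. Then there are $F_0\subseteq F$ and $Y_0\subseteq Y$, with $|F_0|=2|X|$ and $|Y_0|\le|X|$, such that for each $T\subseteq X$ some trimming of $F_0$ has these properties.
\begin{enumerate}[\upshape(i)]
\item Every vertex of $X$ is joined to $Y$ by a path.
\item The vertices of odd degree in $X$ are those of $T$.
\item The degrees of the vertices of $Y\setminus Y_0$ do not depend on $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Identify the vertices of $Y$, apply Theorem~\ref{fkk}, and root both trees at the new vertex. This gives $2|X|$ distinct edges $f_x\supseteq\{x,a(x)\}$ and $g_x\supseteq\{x,b(x)\}$, for $x\in X$, where $a,b\colon X\to V$ and iterating either map from any vertex of $X$ leads to $Y$. Let $F_0$ consist of these edges, and let $Y_0=b(X)\cap Y$.

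Trim $f_x$ to $\{x,a(x)\}$, which ensures (i). Fix $c(x)\in g_x\setminus\{x,b(x)\}$. We trim $g_x$ to either $\{c(x),x\}$ or $\{c(x),b(x)\}$. This choice affects the degrees of $x$ and $b(x)$ only, which gives (iii). Make the choices from the leaves of the second tree towards its root, each time giving $x$ the required parity. No later choice affects $x$, so (ii) holds.
\end{proof}

\begin{corollary}\label{collapse}
Let $(V,F)$ be $2$-partition-connected with corank at least three. For every $T\subseteq V$ of even size, $F$ has a connected trimming whose set of vertices of odd degree is $T$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{rooted} with $Y=\{u\}$. Trim $F\setminus F_0$ arbitrarily, and then trim $F_0$ so that every vertex other than $u$ has the required parity. The parity of $u$ is then correct because the degree sum is even.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{alln}]
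A partition into $p$ parts separates at least $n(p-1)/2$ pairs of vertices. So it is crossed by at least $\delta_2(\cG)\,n(p-1)/(k(k-1))\ge2(p-1)$ edges. Apply Corollary~\ref{collapse} with $T=\varnothing$.
\end{proof}

\subsection{Matrices}
We write $\|A\|$ for the spectral norm, $\sigma_2(A)$ for the second largest singular value, $\lambda_2$ for the second largest eigenvalue of a symmetric matrix, and $J$ for the all-ones matrix. We use three standard facts. Passing to a submatrix does not increase $\sigma_2$. Adding a matrix $B$ changes $\sigma_2$ by at most $\|B\|$. A nonnegative matrix with row sums at most $a$ and column sums at most $b$ has norm at most $\sqrt{ab}$.

\begin{lemma}\label{stoch}
Let $\alpha>0$, and let $A$ be a nonnegative $N\times N$ matrix with all row and column sums in $[1-\alpha,1+\alpha]$.
\begin{enumerate}[\upshape(i)]
\item There is a doubly stochastic matrix $P$ with $A_{ij}/(1+2\alpha)\le P_{ij}\le A_{ij}+9\alpha/N$ for all $i,j$, and with $\|P-J/N\|\le\sigma_2(A)+3\alpha$.
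\item If $\sigma_2(A)<1-12\alpha$, then there is a permutation $\pi$ with $A_{i\pi(i)}>0$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a_i,b_j\in[\alpha,3\alpha]$ be the amounts by which the sums of row $i$ and column $j$ fall short of $1+2\alpha$. Put $B_{ij}=a_ib_j/\sum_l a_l$. Then $B_{ij}\le9\alpha/N$ and $\|B\|\le3\alpha$, and $P=(A+B)/(1+2\alpha)$ is doubly stochastic. Since $\|P-J/N\|=\sigma_2(P)$, we have (i).

If (ii) fails, Hall's theorem gives sets $S,T$ with $|S|+|T|=N+1$ and $A(S,T)=0$. Thus $P(S,T)\le9\alpha|S||T|/N$. On the other hand, subtracting their means from the indicator vectors of $S$ and $T$ shows that
\[
P(S,T)\ge\frac{|S||T|-\sigma_2(P)\sqrt{|S|(N-|S|)|T|(N-|T|)}}N\ge(1-\sigma_2(P))\frac{|S||T|}N.
\]
As $1-\sigma_2(P)>9\alpha$, this is a contradiction.
\end{proof}

We need the matrix Hoeffding inequality \cite{Tro}. Let $X_i$ be independent random symmetric $d\times d$ matrices with mean zero. Suppose that $X_i^2\preceq B_i$ for fixed matrices $B_i$, and that $\|\sum B_i\|\le v$. Then $\Pr(\|\sum X_i\|\ge s)\le2d\exp(-s^2/8v)$.

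\begin{lemma}\label{sample}
Let $A$ be a nonnegative matrix with at most $2n$ rows and at most $2n$ columns. Suppose that its entries are at most $n^{-1/3}$, its row sums at most $2$, and its column sums at most $n^{1/20}$. Split the rows $A_i$ into groups of size at most two. Let $\xi_i\in\{0,1,2\}$ be random variables with means $\mu_i$, such that different groups are independent. Let $A^\xi$ consist of $\xi_i$ copies of $A_i$ for each $i$. Then w.v.h.p.
\begin{enumerate}[\upshape(i)]
\item for every $j$, the sum of column $j$ of $A^\xi$ is within $\gamma^{20}$ of $\sum_i\mu_iA_{ij}$;
\item $\sigma_2(A^\xi)^2\le\lambda_2\big(\sum_i\mu_iA_i^{\top}A_i\big)+\gamma^{20}\le(\max_i\mu_i)\,\sigma_2(A)^2+\gamma^{20}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X_i=(\xi_i-\mu_i)A_i^\top A_i$. As $\|A_i\|^2\le2n^{-1/3}$, we have $X_i^2\preceq8n^{-1/3}A_i^\top A_i$. Also $(X_i+X_j)^2\preceq2X_i^2+2X_j^2$. So the inequality above applies to the sums over the groups, with $v=n^{-1/4}\ge16n^{-1/3}\|A\|^2$ and $s=\gamma^{20}=n^{-1/10}$. Since $(A^\xi)^\top A^\xi=\sum\xi_iA_i^\top A_i$, this proves (ii). The same argument for the scalars $(\xi_i-\mu_i)A_{ij}$ proves (i).
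\end{proof}

If a sum of independent indicator variables has integer mean, then the mean is its most likely value \cite{Dar}. Therefore Lemma~\ref{sample} remains true after conditioning such a sum, with at most $2n$ terms, to equal its mean. In particular, it applies to a uniformly random set of rows of a prescribed size.

\section{Hamiltonian Cycles in Digraphs}\label{ham}
This section proves the following auxiliary result.

\begin{theorem}\label{digraph}
Let $n/2\le N\le n$ and $\alpha=\gamma^{5/2}$. Let $A$ be a nonnegative $N\times N$ matrix with entries at most $n^{-1/3}$, with row and column sums in $[1-\alpha,1+\alpha]$, and with $\sigma_2(A)\le1-\gamma^{3/2}$. Then the digraph $D$ on $[N]$ with arcs $\{ij: A_{ij}>0\}$ has a Hamiltonian cycle.
\end{theorem}

Let $P$ be given by Lemma~\ref{stoch}, and put $L=\lceil\gamma^{-2}\rceil$. For $i\ge1$, all entries of $P^i$ are at most $2n^{-1/3}$. Since $\|P-J/N\|\le1-\gamma^{3/2}/2$, we have
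\begin{equation}\label{mix}
\frac1{2N}\le P^i(u,v)\le\frac2N\qquad\text{for all $u,v$ and all $i\ge L$.}
\end{equation}
A set $W$ is \emph{$\tau$-thin} if $P(W,z)\le\tau$ and $P(z,W)\le\tau$ for every $z$. The same bounds then hold for every $P^i$ with $i\ge1$.

\subsection{Connecting Paths}
\begin{lemma}\label{connect}
Let $W_0$ be $5\gamma^6$-thin. Let $(u_j,v_j)$ be pairs of distinct vertices of $W_0$, where the $u_j$ are distinct and the $v_j$ are distinct. Let $\ell_j\in\{2L,2L+1\}$. Then $D$ has paths from $u_j$ to $v_j$ of length $\ell_j$ whose interiors are pairwise disjoint, avoid $W_0$, and together with $W_0$ form an $O(\gamma^3)$-thin set.
\end{lemma}
\begin{proof}
A \emph{bridge} for $(u,v,\ell)=(u_j,v_j,\ell_j)$ is a random sequence $u=z_0,\dots,z_\ell=v$, chosen with probability $\prod_iP(z_{i-1},z_i)/P^\ell(u,v)$. For $0<i<\ell$, one of $i$ and $\ell-i$ is at least $L$. So \eqref{mix} gives
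\begin{equation}\label{visit}
\Pr(z_i=z)=\frac{P^i(u,z)P^{\ell-i}(z,v)}{P^\ell(u,v)}\le4P^i(u,z)+4P^{\ell-i}(z,v).
\end{equation}
Hence the interior meets a given $\tau$-thin set with probability at most $16L\tau$. Entries of $P$ at non-arcs are at most $9\alpha/N$, so a given step is a non-arc with probability at most $18\alpha$. For $0<i<i'<\ell$,
\[
\Pr(z_i=z_{i'})\le2N\,P^{\ell-(i'-i)}(u,v)\max_zP^{i'-i}(z,z)\le8n^{-1/3},
\]
because one of the two exponents is at least $L$. Consequently, if $W\supseteq W_0$ is a fixed $O(\gamma^3)$-thin set, then with probability at least $1/2$ the bridge is a path of $D$ whose interior avoids $W$.

Take $K=\lceil1/\gamma\rceil$ bridges for each $j$, all independently. By \eqref{visit}, the expected total number of interior visits to any vertex is at most
\[
4K\max_z\sum_{i=1}^{2L}\big(P^i(W_0,z)+P^i(z,W_0)\big)=O(\gamma^3).
\]
For fixed $y$, the sum of $P(z,y)$ over all interior visits $z$ therefore has mean $O(\gamma^3)$. Each bridge contributes at most $4Ln^{-1/3}$ to it, so by Chernoff's bound it is $O(\gamma^3)$ w.v.h.p. The same holds for $P(y,z)$. Thus w.v.h.p.\ $W_0$ and all the interiors together form an $O(\gamma^3)$-thin set.

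Let $W_j$ be the union of $W_0$ and the interiors of the bridges for the pairs other than the $j$th. Condition on those bridges. If $W_j$ is $O(\gamma^3)$-thin, then with probability at least $1-2^{-K}$ some bridge for the $j$th pair is a path of $D$ whose interior avoids $W_j$. So w.v.h.p.\ there is such a bridge for every $j$, and these are the required paths.
\end{proof}

\subsection{Construction of the Router}
Write $\sigma=\sigma_2(A)$. Call a set $S\subseteq[N]$ \emph{typical} if
\begin{itemize}
\item $A(S,z)$ and $A(z,S)$ equal $(1+O(\alpha))|S|/N$ for every $z$, and
\item $\sigma_2(A[S,[N]])^2$ and $\sigma_2(A[[N],S])^2$ are at most $(\sigma^2+O(\alpha))|S|/N$.
\end{itemize}
Put $t=\lfloor\gamma^7N\rfloor$ and $s=\lfloor\gamma^6N\rfloor$. Choose at random disjoint sets $I=\{a_1,\dots,a_t\}$, $I'=\{b_1,\dots,b_t\}$, $Z$ and $Z'$, with $|Z|=|Z'|=s$. By Lemma~\ref{sample} for $A$ and $A^\top$, we may fix a choice in which all four are typical. Their union $W_0$ is then $5\gamma^6$-thin.

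After deleting any $8t$ or fewer vertices, the arcs from $Z$ to $Z'$ still have total weight at least $s^2/(2N)-16ts/N\ge s^2/(4N)$ in $A$. So there are at least $n^{1/3}s^2/(4N)>400N^{5/4}$ of them. By a theorem of Bondy and Simonovits \cite{BoS}, every $N$-vertex graph with more than $400N^{5/4}$ edges contains an $8$-cycle. We can therefore choose greedily, for $c\in[t-1]$, distinct vertices $u^c_1,\dots,u^c_4\in Z$ and $v^c_1,\dots,v^c_4\in Z'$ such that $u_i^cv_i^c$ and $u^c_iv^c_{i+1}$ are arcs, with subscripts modulo $4$.

Apply Lemma~\ref{connect} to the following $5t-4$ pairs:
\begin{gather*}
(v^c_1,u^c_3),\quad(v^c_2,u^c_4),\quad(a_{c+1},u^c_2),\quad(v^c_3,b_c)\qquad\text{for }c\in[t-1],\\
(v^c_4,u^{c+1}_1)\quad\text{for }c\in[t-2],\qquad(a_1,u^1_1),\qquad(v^{t-1}_4,b_t).
\end{gather*}
Let $R$ be the set of vertices on the resulting paths. It is $O(\gamma^3)$-thin, and $|R|=O(tL)=O(\gamma^5N)$. By choosing how many paths have length $2L+1$, we arrange that $t$ divides $N-|R|$.

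The $c$th \emph{switch} consists of the vertices $u_i^c,v_i^c$ and the paths for $(v_1^c,u_3^c)$ and $(v_2^c,u_4^c)$. We drop the superscript and write $\Rightarrow$ for these paths. The switch can be covered by two disjoint paths in two ways:
\[
u_1v_1\Rightarrow u_3v_3\ \text{ and }\ u_2v_2\Rightarrow u_4v_4,\qquad\text{or}\qquad u_1v_2\Rightarrow u_4v_1\Rightarrow u_3v_4\ \text{ and }\ u_2v_3.
\]
These two \emph{settings} match $\{u_1,u_2\}$ to $\{v_3,v_4\}$ in opposite ways.

\subsection{Proof of Theorem~\ref{digraph}}
Let $U=[N]\setminus R$ and $p=t/N$. Partition $U$ uniformly at random into sets $U_1,\dots,U_h$ of size $t$. Since $A(R,z)$, $A(z,R)$ and $|R|/N$ are all $O(\alpha)$, Lemma~\ref{sample} shows that w.v.h.p.\ every $U_i$ is typical.

Let $S,S'$ be consecutive terms of the sequence $I',U_1,\dots,U_h,I$. One of them is some $U_i$, and by symmetry we may suppose that $S'$ is. Given $S$, the set $S'$ is a uniformly random $t$-subset of $U\setminus S$. If $S$ is typical, then Lemma~\ref{sample} for $A[S,U\setminus S]^\top$ gives w.v.h.p.
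\[
\sigma_2(A[S,S'])^2\le p^2(\sigma^2+O(\alpha))+\gamma^{20}=p^2(\sigma^2+O(\alpha)).
\]
If both sets are typical, the row and column sums of $A[S,S']/p$ are $1+O(\alpha)$. By Lemma~\ref{stoch}(ii), we may therefore fix the partition so that $D$ has a perfect matching from each term of the sequence to the next. These matchings form $t$ disjoint paths from $I'$ to $I$ that cover $U$.

Combine these paths with the paths in $R$. Every choice of settings then partitions $[N]$ into cycles of $D$, each of which passes through a switch. Choose the settings to minimize the number of cycles. If the two paths of a switch lay on different cycles, changing its setting would merge those cycles. So each switch lies on a single cycle. The paths from $v_4^c$ to $u_1^{c+1}$ show that this is the same cycle for all switches. It is therefore Hamiltonian. \qed

\section{Spanning Euler Tours}\label{tours}
Let $\cG=(V,E)$ have $n$ vertices. A \emph{weighting} of $\cG$ consists of numbers $\varphi(x,e)\in[0,\rho]$, which vanish unless $x\in e$, and numbers $q_e(x,y)=q_e(y,x)\ge0$, which vanish unless $x,y$ are distinct vertices of $e$. We require the following for all distinct $x,y\in V$, all $e\in E$ and all $U\subseteq V$.
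\begin{enumerate}[(W1)]
\item $\varphi(x,E)=1$ and $\varphi(V,e)\le1$.
\item $q_e(x,V)\le\varphi(x,e)$ and $\sum_{f\in E}q_f(x,y)\ge\gamma/n$.
\item $\varphi(x,E[U])\le\rho|U|$.
\end{enumerate}

\begin{theorem}\label{weighted}
For sufficiently large $n$, every $n$-vertex hypergraph of corank at least three that has a weighting has a spanning Euler tour.
\end{theorem}

We prove this in Subsections~\ref{sparse}--\ref{build}, and then construct the weightings needed for Theorems~\ref{main} and~\ref{designs}.

\subsection{Reduction to Sparse Hypergraphs}\label{sparse}
Fix $n$, and suppose that $\cG$ is a counterexample to Theorem~\ref{weighted} with as few edges as possible. We claim that
\begin{equation}\label{sp}
|E[U]|\le2|U|\qquad\text{for all }U\subseteq V.
\end{equation}

If not, choose a minimal set $U$ with $|U|\ge2$ and $|E[U]|\ge2|U|-2$. Then $|U|\ge3$, because $U$ contains an edge. Every nonempty proper subset $U'$ of $U$ contains at most $2|U'|-2$ edges. So a partition of $U$ into $p\ge2$ parts is crossed by at least $(2|U|-2)-(2|U|-2p)=2(p-1)$ edges of $E[U]$. Thus $(U,E[U])$ is $2$-partition-connected.

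Form $\cG'$ by replacing $E[U]$ with $|U|$ copies of the edge $U$. For each copy $f$, put
\[
\varphi(x,f)=\frac{\varphi(x,E[U])}{|U|},\qquad q_f(x,y)=\frac1{|U|}\sum_{e\in E[U]}q_e(x,y).
\]
The new values of $\varphi$ are at most $\rho$ by (W3), and $\varphi(V,f)\le1$ by (W1). The remaining conditions are inherited, so $\cG'$ has a weighting. Since $|U|<2|U|-2$, it has fewer edges than $\cG$. Hence it has a connected trimming with all degrees even.

Delete from this trimming the pairs that come from the copies of $U$. The resulting set $T$ of vertices of odd degree lies in $U$ and has even size. By Corollary~\ref{collapse}, $E[U]$ has a trimming that is connected on $U$ and is odd exactly on $T$. Adding it gives a connected trimming of $E$ with all degrees even. This contradiction proves \eqref{sp}.

\subsection{Light Edges}
Put $\eps=\gamma^3$. Choose $Y\subseteq V$ to minimize
\[
\sum_{e\in E}\min\{\eps^2,\varphi(Y,e)\}-\eps|Y|,
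\]
and let $X=V\setminus Y$. An edge $e$ is \emph{light} if $\varphi(Y,e)<\eps^2$, and \emph{heavy} otherwise. Denote the two families by $\cL$ and $\cH$.

Removing $y$ from $Y$ decreases the sum over $E$ by at least $\varphi(y,\cL)$. Adding $S\subseteq X$ to $Y$ increases it by at most $\eps^2$ for each light edge that meets $S$, and leaves the other terms unchanged. By the choice of $Y$,
\begin{gather}
\varphi(y,\cL)\le\eps\quad\text{for all }y\in Y,\label{lightdeg}\\
\text{every }S\subseteq X\text{ meets at least }|S|/\eps\text{ light edges}.\label{hall}
\end{gather}
In particular, $|X|\le\eps|\cL|\le2\eps n$ by \eqref{sp}.

Consider a partition of $V$ into $p+1$ parts, one of which contains $Y$. Let $S$ be the union of the other parts. By \eqref{sp} and \eqref{hall}, at least $|S|/\eps-2|S|\ge2p$ light edges cross the partition. So Lemma~\ref{rooted} applies to $(V,\cL)$ and gives $F_0\subseteq\cL$ and $Y_0\subseteq Y$.

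Choose a maximal collection of distinct vertices $y_1,\dots,y_j\in Y\setminus Y_0$ and distinct edges $e_1,\dots,e_j\in\cL\setminus F_0$ with $y_i\in e_i$. By maximality, every light edge outside $F_0\cup\{e_1,\dots,e_j\}$ is contained in $X\cup Y_0\cup\{y_1,\dots,y_j\}$. Thus \eqref{sp} gives $|\cL|\le2|X|+j+2(2|X|+j)\le6\eps|\cL|+3j$, and so
\begin{equation}\label{fewlight}
|\cL|\le4j.
\end{equation}

\subsection{Heavy Edges}
Put
\[
N=\lceil\varphi(Y,\cH)\rceil,\qquad d=|Y|-N.
\]
We have $\varphi(Y,\cH)=|Y|-\varphi(Y,\cL)$, so \eqref{fewlight} gives
\begin{equation}\label{deficit}
0\le d\le4\eps^2j.
\end{equation}
In particular, $n/2\le N\le n$. By (W1), $|\cH|\ge N$. We can therefore choose $\theta_e\in[\varphi(Y,e),1]$, for $e\in\cH$, with $\sum\theta_e=N$.

Define an $\cH\times Y$ matrix by $Q(e,y)=\varphi(y,e)/\varphi(Y,e)$. Its rows $Q_e$ have sum $1$, its entries are at most $\rho/\eps^2\le n^{-1/3}$, and its column sums are at most $\eps^{-2}\le n^{1/20}$. The $\theta_e$ exceed the numbers $\varphi(Y,e)$ by less than $1$ in total. So \eqref{lightdeg} gives
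\[
c_y:=\sum_{e\in\cH}\theta_eQ(e,y)\in[1-\eps,1+\eps]\qquad\text{for }y\in Y.
\]

We next bound the second eigenvalue of $M=\sum_{e\in\cH}\theta_eQ_e^\top Q_e$. Let $z\in\mathbb R^Y$ be a unit vector whose entries sum to zero. For $e\in E$, put $\mathcal E_e=\sum_{x,y\in Y}q_e(x,y)(z_x-z_y)^2$. For every real $a$ we have $(z_x-z_y)^2\le2(z_x-a)^2+2(z_y-a)^2$, and so (W2) gives
\begin{equation}\label{energy}
\mathcal E_e\le4\sum_{y\in Y}\varphi(y,e)(z_y-a)^2.
\end{equation}
Taking $a=0$ and using \eqref{lightdeg}, we get $\sum_{e\in\cL}\mathcal E_e\le4\eps$. Also, $\sum_{e\in E}\mathcal E_e\ge2|Y|\gamma/n\ge\gamma$ by (W2). For heavy $e$, take $a=Q_ez$ in \eqref{energy} and note that $\theta_eQ(e,y)\ge\varphi(y,e)$. This gives
\[
\sum_{y\in Y}c_yz_y^2-z^\top Mz=\sum_{e\in\cH}\theta_e\sum_{y\in Y}Q(e,y)(z_y-Q_ez)^2\ge\frac14\sum_{e\in\cH}\mathcal E_e\ge\frac\gamma4-\eps.
\]
Hence $z^\top Mz\le1-\gamma/5$, and so $\lambda_2(M)\le1-\gamma/5$.

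Select each heavy edge $e$ independently with probability $\theta_e$, conditioned on selecting exactly $N$ edges. By Lemma~\ref{sample}, there is a family $\cA\subseteq\cH$ with $|\cA|=N$ such that
\begin{equation}\label{QA}
Q[\cA,Y]\text{ has column sums }1+O(\eps),\qquad\sigma_2(Q[\cA,Y])^2\le1-\gamma/6.
\end{equation}

\subsection{Construction of the Tour}\label{build}
We first trim $E\setminus\cA$. For each $i\in[j]$, fix a $3$-subset of $e_i$ containing $y_i$, and trim $e_i$ to a uniformly random pair from that subset, independently for each $i$. Trim the other edges outside $\cA\cup F_0$ in any fixed way. Then use Lemma~\ref{rooted} to trim $F_0$ so that every vertex of $X$ has even degree and is joined to $Y$.

The contribution of $F_0$ to the degree of $y_i$ is constant, and exactly two of the three choices for $e_i$ contain $y_i$. So $y_i$ has odd degree with probability at least $1/3$. Fix an outcome $\Gamma$ with at least $j/3$ vertices of odd degree. All of them lie in $Y$. Split them into $h$ pairs so that each pair lies in one component of $\Gamma$. Then $h\ge j/6$. Put $\beta=d/h$ if $h>0$, and $\beta=0$ otherwise. By \eqref{deficit}, $\beta h=d$ and $\beta\le24\eps^2$.

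We now define a set of ordered pairs $u=(u^-,u^+)$ of vertices, called \emph{passages}. For each $y\in Y$ of even degree in $\Gamma$, take the passage $(y,y)$. For each of the $h$ pairs, independently, order it uniformly at random as $(y,y')$ and take the passage $(y,y')$. In addition, independently of the order, take $(y,y)$ with probability $1-\beta$. Condition on exactly $d$ of these additional passages being omitted. There are then $|Y|-d=N$ passages, with the following properties.
\begin{enumerate}[(a)]
\item Both entries of a passage lie in one component of $\Gamma$, and every component of $\Gamma$ contains a passage.
\item The total number of occurrences of a vertex as $u^-$ or as $u^+$ has the same parity as its degree in $\Gamma$.
\item Each vertex occurs at most twice as $u^-$ and at most once as $u^+$.
\end{enumerate}

Define $N\times N$ matrices, with rows indexed by $\cA$ and columns by passages, by
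\[
Q^-(e,u)=Q(e,u^-),\qquad Q^+(e,u)=Q(e,u^+).
\]
Before the conditioning, the expected number of occurrences of $y\in Y$ as $u^-$ is $1$ or $1-\beta/2$, and likewise for $u^+$. Apply Lemma~\ref{sample} twice to $Q[\cA,Y]^\top$, taking the $h$ pairs as the groups of size two. By \eqref{QA}, we may fix the passages so that both $Q^-$ and $Q^+$ have row and column sums $1+O(\eps)$ and satisfy $\sigma_2^2\le1-\gamma/7$.

Lemma~\ref{stoch}(ii) for $Q^+$ gives a bijection $u\mapsto f_u$ from the passages to $\cA$ with $u^+\in f_u$. For passages $u$ and $v$, put
\[
A(u,v)=\begin{cases}Q(f_u,v^-)&\text{if }v^-\ne u^+,\\0&\text{if }v^-=u^+.\end{cases}
\]
By (c), $A$ arises from $Q^-$ by permuting the rows and replacing at most two entries in each row and column by zero. The replacement changes each row sum, each column sum and $\sigma_2$ by at most $2n^{-1/3}$. So $A$ satisfies the hypotheses of Theorem~\ref{digraph}.

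Let $u_1,\dots,u_N$ be the resulting Hamiltonian cycle. For each $i$, the vertices $u_i^+$ and $u_{i+1}^-$ are distinct and lie in $f_{u_i}$, so we may trim $f_{u_i}$ to this pair. Adding these $N$ pairs to $\Gamma$ gives a trimming of $E$. It is connected by (a), and all its degrees are even by (b). Thus $\cG$ has a spanning Euler tour, and this contradiction proves Theorem~\ref{weighted}. \qed

\subsection{Proof of Theorem~\ref{main}}
For (ii), the hypothesis lets us choose symmetric numbers $q_e(x,y)\le1/(|e|(|e|-1))$ with $\sum_eq_e(x,y)=1/(n-1)$ for all $x\ne y$. Put $\varphi(x,e)=q_e(x,V)$. Then
\[
\varphi(x,e)\le\min\Big\{\frac1{|e|},\frac{|e|-1}{n-1}\Big\}\le(n-1)^{-1/2}\le\rho,\qquad\varphi(x,E[U])\le\frac{|U|}{n-1}.
\]
So this is a weighting, and Theorem~\ref{weighted} applies. For the other cases we use the following lemma.

\begin{lemma}\label{caps}
Let $\delta_2(\cG)\ge1$ and $\gamma/n\le s\le1/(n-1)$. Let $c(x,e)\in[0,\rho]$ vanish unless $x\in e$. Suppose that $c(V,e)\le1\le c(x,E)$ for all $x$ and $e$, and that $s(|e|-1)\le\delta_2(\cG)\,c(x,e)$ whenever $x\in e$. Then there are $\varphi\le c$ and $q$ that satisfy \textup{(W1)} and \textup{(W2)}, with
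\[
\varphi(x,E[U])\le s(|U|-1)+1-s(n-1)\qquad\text{for }x\in U\subseteq V.
\]
\end{lemma}
\begin{proof}
For distinct $x,y\in e$, put $q_e(x,y)=s/\deg(\{x,y\})$. Then $q_e(x,V)\le c(x,e)$ and $\sum_eq_e(x,V)=s(n-1)\le1$. For each $x$, increase the numbers $q_e(x,V)$ by a total of $1-s(n-1)$, without exceeding $c(x,e)$, to obtain $\varphi(x,e)$. Before this increase, the edges of $E[U]$ carry at most $s(|U|-1)$ at $x$.
\end{proof}

Suppose that (i) holds, so that $\delta_2(\cG)\ge1$. By Proposition~\ref{alln} we may assume that $2k(k-1)>n$, and hence that $1/k\le\rho$. Every vertex has degree at least $\delta_2(\cG)(n-1)/(k-1)>k-1$, so $\delta_1(\cG)\ge k$. Therefore Lemma~\ref{caps} applies with $c(x,e)=1/k$ for $x\in e$ and $s=(k-1)/(k(n-1))$. For $x\in U$ it gives $\varphi(x,E[U])\le s(|U|-1)+1/k\le\rho|U|$, which is (W3).

Suppose that (iii) holds. If $k\le\sqrt n$, then (i) holds too. Otherwise Lemma~\ref{caps} applies with $c(x,e)=1/k$ for $x\in e$ and $s=\gamma/n$. If $E[U]$ is nonempty, then $|U|\ge k$, so $\varphi(x,E[U])\le1\le\rho|U|$. Again (W3) holds.

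In both cases Theorem~\ref{weighted} completes the proof. \qed

\subsection{Proof of Theorem~\ref{designs}}
Part (i) is a case of Theorem~\ref{main}(i). A design as in (ii) is a $2$-design, say of index $\lambda'$ and degree $r$. Fisher's inequality gives $r\ge k$. So $\lambda'(n-1)=r(k-1)>(k-1)^2$, and (ii) follows from (i).

For (iii), let $\cG$ be the linear space, let $B$ be an edge of the largest size $k$, and put $r=\delta_1(\cG)$. Note that $B\ne V$. A vertex outside an edge $e$ is joined to the vertices of $e$ by distinct edges, so
\begin{equation}\label{dbe}
\deg(x)\ge|e|\qquad\text{whenever }x\notin e.
\end{equation}
If $k\le\sqrt n$, then (i) applies. Two cases remain.

\smallskip
\noindent\emph{Case 1: $\sqrt n<k<10\sqrt n$.}
Here $r\ge(n-1)/(k-1)\ge\sqrt n/10$. We define $c(x,e)$ for $x\in e$ as follows.
\begin{itemize}
\item If $r\ge k$, put $c(x,e)=1/k$.
\item Suppose that $r<k$ and that only one vertex $z$ has degree $r$. Put $c(x,e)=1/(2k)$ if $z\in e$ and $x\ne z$, and put $c(x,e)=1/r$ otherwise. By \eqref{dbe}, the edges avoiding $z$ have size at most $r$. Every vertex other than $z$ lies in at least $r$ of them.
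\item Suppose that $r<k$ and that at least two vertices have degree $r$. By \eqref{dbe} they lie in $B$. Every other edge avoids one of them, and so has size at most $r$. Put $c(x,B)=1/k$. For $e\ne B$, put $c(x,e)=2/(r+1)$ if $x\in B$, and $c(x,e)=1/(r+1)$ if $x\notin B$. The vertices outside $B$ have degree at least $k\ge r+1$. Each vertex of $B$ lies in at least $r-1\ge(r+1)/2$ other edges, and each such edge meets $B$ only once.
\end{itemize}
In each case $c(V,e)\le1\le c(x,E)$, and $1/(2k)\le c(x,e)\le\rho$ for $x\in e$. Since $\gamma k/n\le1/(2k)$, Lemma~\ref{caps} applies with $s=\gamma/n$. A vertex lies in at most $|U|$ edges of $E[U]$, so (W3) holds. Theorem~\ref{weighted} now gives the tour.

\smallskip
\noindent\emph{Case 2: $k\ge10\sqrt n$.}
By Corollary~\ref{collapse}, it suffices to show that $\cG$ is $2$-partition-connected. Let a partition into $p\ge2$ parts be crossed by $m$ edges. If there were only one crossing edge, it would equal $V$, so $m\ge2$. We may thus assume that $p\ge3$. Let $p_1$ be the number of parts contained in $B$, and let $p_2=p-p_1$.

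The $k$ edges joining a vertex outside $B$ to $B$ each contain a further vertex outside $B$. Hence $n-k>k$, and so $n-k>n/2$. For distinct $x,x'\in B$, a vertex outside $B$ is determined by the edges joining it to $x$ and to $x'$. It follows that at most one vertex of $B$ has degree less than $10$. An edge other than $B$ that meets a part contained in $B$ is crossing, and it meets only one such part. Therefore $m\ge9(p_1-1)$.

At most one part contains more than half of $B$. So we can choose $p_2-1$ vertices outside $B$, each of which lies in at least $b=\lceil k/2\rceil$ crossing edges. Select $b$ such edges at each chosen vertex. Any two selections share at most one edge. If $p_2\ge2$, the Cauchy--Schwarz inequality gives
\[
m\ge\frac{b^2(p_2-1)}{b+p_2-2}\ge\frac{25n(p_2-1)}{2n}\ge9(p_2-1).
\]
Let $p_0=\max\{p_1,p_2\}$. Then $p_0\ge2$ and $p\le2p_0$, so $m\ge9(p_0-1)\ge2(2p_0-1)\ge2(p-1)$, as required. \qed

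\end{document}
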